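# Thermal Conductivity of Glass-Forming Liquids in High Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations have found that a glass conducts less heat when it is older or more slowly cooled, and have attributed this to localization of its vibrations. We calculate the conductivity in the limit of large spatial dimension. For both the liquid and the glass, with anharmonicity included, it is an explicit functional of the velocity autocorrelation function. For dense glasses at low temperature it reduces to a closed formula in the pair potential and the preparation temperature. The conductivity increases strictly with inherent-structure energy for inverse-power and Lennard-Jones potentials, but the opposite trend is also possible. For harmonic spheres we prove the increase at finite density, in an explicit range of states. None of these effects requires localization.

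*Introduction* – Heat conduction in liquids and glasses is hard to calculate because most of their vibrations have no well-defined mean free path. The available formulas assume a picture of energy exchange between neighbours or an approximate kinetic theory [1,2]. At low temperature one can expand about an inherent structure (IS), a local minimum of the energy, and use the Allen–Feldman formula [3]. This has been done numerically for jammed packings [4], and analytically within effective-medium theory [5] and random-matrix models [6]. These theories take the structure as given.

Bhuyan *et al.* [7] simulated a Lennard-Jones mixture and found that its conductivity $\kappa$ falls with age and with slower cooling. They traced this to the IS energy $E_{IS}$ and related it to localization of high-frequency modes. Later simulations of another model found a diffusivity plateau insensitive to annealing [8]. In large harmonic samples, long sound waves add a separate, divergent contribution [8,9].

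Particle dynamics is solvable when the dimension $d$ is large [10–12], and that solution gives the diffusion constant and the viscosity. To our knowledge it has not been extended to heat transport. Here we make this extension and derive the dependence of $\kappa$ on preparation from the pair potential. The current correlation, Eq. (2), is obtained by the cavity method, at the level of rigour of the mean-field solution itself. The subsequent inequalities and monotonicity statements are proved from the limiting equations.

We consider $N$ identical particles of mass $m$ at number density $\rho$. The pair potential is $\epsilon_0v(h)$, where $h=d(r/\ell-1)$ is the scaled gap, and we write $f=-v'$ and $k=v''$. Energies and temperatures are in units of $\epsilon_0$, displacements $\mathbf x_i$ in units of $\ell/d$, and times in units of $\tau=(\ell/d)\sqrt{m/\epsilon_0}$. The scaled density $\varphi=\rho V_d\ell^d/d$ is fixed, with $V_d$ the volume of the unit ball. We take $N\to\infty$, then $d\to\infty$, and then integrate over time. Two conductivity scales will appear:
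$$\kappa_*=\frac{k_B\rho\ell^2}{\tau},\qquad \kappa_J=\frac{2\sqrt2}{3\pi}\,\kappa_* .$$

*Thermal conductivity* – Let $J$ be one Cartesian component of the total heat current, in the equilibrium liquid or in a glass equilibrated within its basin at temperature $T$. The Green–Kubo relation is
$$\kappa=\frac{\kappa_*}{N\ell^2T^2}\lim_{s\downarrow0}\int_0^\infty e^{-st}\langle J(t)J(0)\rangle\,dt. \tag{1}$$
Let $Z(t)$ be the normalized velocity autocorrelation, and let $M(t)=d^{-1}\sum_j\langle f_{ij}(t)f_{ij}(0)\rangle$ be the pair-force autocorrelation. Our first result is
$$\frac1N\langle J(t)J(0)\rangle=\frac{\ell^2T}{4}\,M(t)\,Z(t) \tag{2}$$
(derivation in section II of the Supplementary Information, SI). The power carried by a bond is its force times its centre-of-mass velocity. At large $d$ these two processes are independent, however anharmonic the bond. Terms coupling different bonds drop out, much as vertex corrections do for electrons in infinite dimensions [13].

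*Green–Kubo method* – Denote Laplace transforms by hats, and define the memory kernel $K$ by $1/\hat Z(s)=s+\hat K(s)$. In the liquid, $K=M/T$ and its long-time limit $K_\infty$ is zero. In the glass, $K-M/T$ is constant and $K_\infty=T/u^2$, where $u^2$ is the vibrational variance of one coordinate. There $\hat Z(s)\to0$ as $s\to0$, so constants multiplying $Z$ do not contribute to Eq. (1).

In both cases, $\kappa=(\kappa_*/4)\int_0^\infty(K-K_\infty)Z\,dt$. We take $Z$ and $K-K_\infty$ to be square integrable. At $s=-i\omega$ we have $\mathrm{Re}\,\hat K=\mathrm{Re}\,\hat Z/|\hat Z|^2$, so Parseval's identity gives
$$\boxed{\ \kappa=\frac{\kappa_*}{2\pi}\int_0^\infty\mathcal T(\omega)\,d\omega,\qquad \mathcal T=\mathrm{Re}\,\hat K\;\mathrm{Re}\,\hat Z=\frac{(\mathrm{Re}\,\hat Z)^2}{|\hat Z|^2}.\ } \tag{3}$$
The conductivity is thus fixed by the motion of a single particle.

Both real parts are nonnegative spectra. Their integrals are $\frac\pi2(\Omega^2-K_\infty)$ and $\frac\pi2$, where $\Omega^2=K(0)$ is the squared Einstein frequency. Since $\mathcal T\le\sqrt{\mathcal T}$, the Cauchy–Schwarz inequality gives
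$$\kappa\le\frac{\kappa_*}{4}\sqrt{\Omega^2-K_\infty}. \tag{4}$$
For soft potentials, $\kappa$ therefore stays bounded at the dynamical glass transition, where the viscosity diverges.

Hard spheres provide a check. Their kernel contains the term $(4\nu_c/d)\,\delta(t)$, with $\nu_c$ the collision frequency. In physical units this contributes $k_B\rho\ell^2\nu_c/2d$ to $\kappa$. At $d=3$ this is exactly the instantaneous collisional term of Enskog theory [14].

*Properties of harmonic excitations* – Let $\nu(dh)$ be the number of neighbours per particle with gap in $dh$ in an IS, divided by $d$. The energy per degree of freedom is $E_{IS}=\frac12\int v\,d\nu$, and the scaled pressure is $p=\int f\,d\nu$. The diagonal element $g(\lambda)$ of the Hessian resolvent obeys the Marchenko–Pastur equation (cf. [15])
$$\frac1g=-\lambda-p+\int\frac{k\,d\nu}{1+2kg}. \tag{5}$$
Here $\hat Z=-i\omega\,g(\omega^2+i0)$, so $\mathcal T=(\mathrm{Im}\,g)^2/|g|^2$. The density of states alone determines $\kappa$.

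*Nonequilibrium method* – The harmonic result can be checked by imposing a temperature gradient. A spring $k$ joins two baths, each of susceptibility $g$. Its Landauer conductance [16] is $(k_B/2\pi\tau)\int\mathcal T_k\,d\omega$, with $\mathcal T_k=4k^2(\mathrm{Im}\,g)^2/|1+2kg|^2$.

Inside the band, the imaginary part of Eq. (5) gives $\int 2k^2|1+2kg|^{-2}d\nu=|g|^{-2}$. Hence $\int\mathcal T_k\,d\nu=2\mathcal T$. Summing over isotropically oriented bonds of length $\ell$ supplies a factor $\rho\ell^2/2$ and reproduces Eq. (3).

*Effect of cooling rate* – We represent the history by the temperature $T_g$ at which the system was last in equilibrium. Slower cooling or longer annealing corresponds to lower $T_g$. The glass is then followed to $T=0$ at fixed density [17]. For $\varphi\to\infty$ we obtain (section III(a) of SI)
$$\kappa=\kappa_J\sqrt{R(T_g)},\qquad R(T_g)=T_g\,\frac{\int e^{h-v/T_g}\,v''^{\,2}\,dh}{\int e^{h-v/T_g}\,v'^{\,2}\,dh}. \tag{6}$$
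In the same limit, $E_{IS}/\varphi=\frac12\int e^{h-v/T_g}v\,dh$, which increases strictly with $T_g$. Three cases follow.

- For the inverse power law $r^{-ad}$ with $a>1$, we have $v=e^{-ah}$. Then $\kappa=a\kappa_J\sqrt{T_g}\propto E_{IS}^{\,a/(2a-2)}$.
- For the Lennard-Jones form $r^{-4d}-2r^{-2d}$, $\kappa$ increases strictly with $T_g$ and $E_{IS}$ wherever the parent liquid has positive pressure (section III(b) of SI). This is the trend seen in Ref. [7].
- Consider a convex repulsion that vanishes for $h>0$, with $k=1+k_1|h|+O(h^2)$ for $h<0$. Laplace's method gives $R=1+(1+k_1)\sqrt{2T_g/\pi}+O(T_g)$. If $k_1<-1$, as for $k=e^{2h}$, the glass with $T_g\to0$ conducts *better* than those of slightly higher energy.

The sign of the effect therefore depends on the potential.

*Dependence on $E_{IS}$* – For harmonic spheres, $v=\frac12h^2\theta(-h)$, we can work at finite density. Let $\alpha=z/d\ge2$, where $z$ is the contact number, and put $x=\sqrt{2/\alpha}$. Stability requires $p\le(\sqrt\alpha-\sqrt2)^2$. There is then a unique $y\in[x,1]$ with
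$$p=\alpha+2-\frac2x\Big(y+\frac1y\Big).$$
With $q=y/x$, we find (section III(c) of SI)
$$\frac{\kappa}{\kappa_J}=\frac{3\sqrt q}{4}\int_{-1}^1\frac{(1-c^2)\,dc}{(1-2xc+x^2)\sqrt{1-2yc+y^2}},\qquad 1\le\frac\kappa{\kappa_J}\le\sqrt q. \tag{7}$$
This has three consequences.

First, $\kappa=\kappa_J$ exactly when $p=0$, whatever the contact number. Every jammed IS of positive energy conducts better than a packing at the jamming point.

Second, marginally stable ISs have $y=1$. For them $\kappa/\kappa_J$ is a strictly increasing function of the pressure alone.

Third, consider a replica-symmetric stable glass prepared at $T_g$. Its replicon eigenvalue is $1-y^2>0$, and its static susceptibility is $\chi=g(0)$. Section IV of SI proves that, at any fixed density,
$$\frac{d\kappa}{dT_g}>0\quad\text{and}\quad\frac{dE_{IS}}{dT_g}>0\qquad\text{if } y^2\le\tfrac23\ \text{ or }\ \chi\le\tfrac14. \tag{8}$$
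This includes every such glass with $z\ge18d$.

In these solids every particle has the same continuous local spectrum, and no localization length enters Eq. (7). The whole excess $\kappa-\kappa_J$ is due to internal stress, which shifts the Hessian by a multiple of the identity and leaves its eigenvectors unchanged.

*Conclusions* – Equation (3) gives the thermal conductivity of liquids and glasses in large dimension. Equations (6)–(8) turn the observed link between $\kappa$ and $E_{IS}$ into explicit laws, show that it needs no localization, and identify potentials for which it reverses.

The results concern one-component systems and are not quantitative predictions for $d=3$. Our order of limits excludes the sound-wave contribution of Refs. [8,9]. Aging enters through $T_g$ rather than in real time, and we have not proved Eq. (8) for states with both $y^2>2/3$ and $\chi>1/4$.

**References**

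[1] D. G. Cahill, S. K. Watson and R. O. Pohl, Phys. Rev. B **46**, 6131 (1992).
[2] S. A. Rice and J. G. Kirkwood, J. Chem. Phys. **31**, 901 (1959); S. A. Khrapak, Phys. Rev. E **103**, 013207 (2021).
[3] P. B. Allen and J. L. Feldman, Phys. Rev. B **48**, 12581 (1993).
[4] N. Xu *et al.*, Phys. Rev. Lett. **102**, 038001 (2009).
[5] M. Wyart, Europhys. Lett. **89**, 64001 (2010); E. DeGiuli *et al.*, arXiv:1401.6563.
[6] D. A. Conyuh and Y. M. Beltukov, arXiv:2007.12288.
[7] P. J. Bhuyan, R. Mandal, P. Chaudhuri, A. Dhar and C. Dasgupta, arXiv:1703.04494.
[8] E. Flenner, L. Wang and G. Szamel, arXiv:1910.10003.
[9] A. Fiorentino *et al.*, arXiv:2307.09370.
[10] T. Maimbourg, J. Kurchan and F. Zamponi, Phys. Rev. Lett. **116**, 015902 (2016).
[11] E. Agoritsas, T. Maimbourg and F. Zamponi, arXiv:1808.00236.
[12] C. Liu, G. Biroli, D. R. Reichman and G. Szamel, arXiv:2108.02378.
[13] A. Khurana, Phys. Rev. Lett. **64**, 1990 (1990).
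[14] H. C. Longuet-Higgins and J. A. Pople, J. Chem. Phys. **25**, 884 (1956).
[15] S. Franz, G. Parisi, P. Urbani and F. Zamponi, PNAS **112**, 14539 (2015); H. Ikeda and M. Shimada, arXiv:2009.12060.
[16] A. Dhar, Adv. Phys. **57**, 457 (2008).
[17] C. Rainone, P. Urbani, H. Yoshino and F. Zamponi, Phys. Rev. Lett. **114**, 015701 (2015); C. Scalliet, L. Berthier and F. Zamponi, arXiv:1810.01213.
[18] S. Karlin, F. Proschan and R. E. Barlow, Pacific J. Math. **11**, 1023 (1961).

# Supplementary Information

## I. Details of model

*(a) Dynamics* – We use the following established properties of the limit $d\to\infty$ [10–12]. Displacements are measured from the initial equilibrium configuration.

**(C1)** Each particle has $O(d)$ effective neighbours, with independent isotropic directions. Normalized sums over neighbours or Cartesian components self-average. If the bond $ij$ is removed from the whole history, the displacements of $i$ and $j$ along its direction $\mathbf n$ are independent, identically distributed, centred Gaussian processes $\xi_i,\xi_j$.

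**(C2)** A force or impulse of order one acts on a particle by linear response, along its own direction, with a kernel common to all particles. The gap is $h_0+\mathbf n\cdot(\mathbf x_i-\mathbf x_j)+|\mathbf x_i-\mathbf x_j|^2/2d$, and its last term is deterministic.

**(C3)** The noise on a particle has covariance $M$. The fluctuation–dissipation relation gives $K=M/T$ in the liquid. In a glass it gives the same relation up to a constant, which accounts for frozen forces.

*(b) State following* – Give $h_0$ the weight $\varphi e^{h_0-v(h_0)/T_g}dh_0$, let $\mathcal N$ be a standard normal variable, and define $h$ by
$$h-2\chi f(h)=h_0+\Delta+\sqrt{2\Delta}\,\mathcal N .$$
The resulting measure of $h$ is $\nu$. The parameters satisfy
$$\frac1\chi=\int\Big(\frac{k}{1+2\chi k}-f\Big)d\nu,\qquad\Delta=\chi^2\int f^2d\nu. \tag{S1}$$
The solution is stable when the replicon $1-2\int[\chi k/(1+2\chi k)]^2d\nu$ is positive. These equations are the $T\to0$ limit of Eqs. (7)–(10) and (14) of Scalliet *et al.* [17], with their $\Delta$ equal to $2\chi T$ and their $\Delta_r$ equal to our $\Delta$.

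## II. The heat current correlation

*(a) Reduction of the current* – Let $\varepsilon_i$ be the energy of particle $i$, and $\mathbf n_{ij}$ the unit vector from $j$ to $i$. The energy current along axis 1 is
$$\frac\ell d\sum_i\varepsilon_i\dot x_i^1+\frac12\sum_{i<j}r_{ij}f_{ij}\,n^1_{ij}\;\mathbf n_{ij}\cdot(\dot{\mathbf x}_i+\dot{\mathbf x}_j).$$
The coefficient of $\dot x_i^1$ is $c_i=\ell\varepsilon_i/d+\frac12\sum_jr_{ij}f_{ij}(n_{ij}^1)^2$, whose variance vanishes by (C1). Its mean multiplies the total momentum. This is the enthalpy flux, which is subtracted in defining $J$.

The velocities are independent Maxwellian variables, so $\sum_i(c_i-\langle c_i\rangle)\dot x_i^1$ has vanishing variance per particle. By stationarity and Cauchy–Schwarz, it does not contribute to Eq. (2) at any time. Writing $\perp$ for the other $d-1$ components and using $r_{ij}\to\ell$, we are left with
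$$J=\ell\sum_{i<j}n^1_{ij}f_{ij}V_{ij}=\frac\ell2\sum_i\mathbf a_i\cdot\dot{\mathbf x}_i,$$
where
$$V_{ij}=\tfrac12\mathbf n^\perp_{ij}\cdot(\dot{\mathbf x}_i+\dot{\mathbf x}_j),\qquad \mathbf a_i=\sum_jf_{ij}\,n^1_{ij}\,\mathbf n_{ij}^\perp .$$

*(b) Correlation as a response* – Let $\langle\cdot\rangle_\delta$ be the average after the kick $\dot{\mathbf x}_i\to\dot{\mathbf x}_i+\delta\,\mathbf a_i$ at time zero. Gaussian integration by parts in the velocities gives the exact identity
$$\frac1N\langle J(t)J(0)\rangle=\frac{\ell^2T}4\,\partial_\delta\sum_j\langle n^1_{ij}f_{ij}V_{ij}\rangle_\delta(t)\Big|_{\delta=0}. \tag{S2}$$
This one-bond average includes all cross terms between bonds. The same integration by parts shows that a particle's velocity response to its own unit kick is $Z(t)$.

The kicks have $|\mathbf a_i|^2=O(1)$, whereas $|\dot{\mathbf x}_i|^2\simeq dT$. They also preserve isotropy in the $\perp$ directions. They therefore leave the covariances and kernels in (C1) and (C2) unchanged at leading order.

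*(c) One bond* – Remove the bond $ij$, together with its contribution to the kicks. Let $\zeta$ be the initial value of $n^1_{ij}$. It is symmetric, has variance $1/d$, and is independent of the remaining system.

First restore the bond with $\zeta=0$. Its two forces are opposite and the two response kernels are equal, so
$$V=\tfrac12(\dot\xi_i+\dot\xi_j).$$
The gap, and hence $f$, is a functional of $h_0$ and $\xi_i-\xi_j$ only. The sum and difference of independent, identically distributed Gaussian processes are independent. So $V$ is centred and independent of the whole history of $f$.

$V$ is also independent of $x_i^1$ and $x_j^1$. Indeed, conditionally on the cavity trajectories, $\xi_i$ and $\xi_j$ are projections on a random $\perp$ direction, and their covariances self-average.

The bond rotates by an angle $O(d^{-1/2})$. This needs attention only in the small prefactor
$$n^1_{ij}(t)=\zeta+(x_i^1-x_j^1)/d+O(d^{-3/2}).$$
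The sum in Eq. (S2) has $O(d)$ terms, so each is needed to order $1/d$. The second term contributes $d^{-1}\langle(x_i^1-x_j^1)fV\rangle_\delta$, which vanishes at this order by the independence just shown.

In the first term, everything even in $\zeta$ cancels exactly on averaging. What remains is $d^{-1}\partial_\zeta\langle fV\rangle_\delta$ at $\zeta=0$, and this derivative is needed only at leading order. To first order, $\zeta$ enters in three places.

1. It adds $\zeta(x_i^1-x_j^1)$ to the gap. This changes $f$, but $V$ is unchanged and remains independent of $f$. The contribution is zero.
2. It adds forces $\pm\zeta f$ along axis 1. By (C2) these do not affect the motion along $\mathbf n^\perp$, and they change the gap only at order $\zeta^2$.
3. It gives both particles the same kick $\delta\,\zeta f(0)\,\mathbf n^\perp$. This leaves the gap unchanged and adds $\delta\,\zeta f(0)Z(t)$ to $V(t)$.

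Only the third survives. The sum in Eq. (S2) is therefore $\delta\,M(t)Z(t)$, which gives Eq. (2).

## III. The harmonic approximation

*(a) Dense limit* – Assume that $v$ is $C^1$ and piecewise smooth, with $v$, $f$ and $k$ bounded below. Assume also that these functions grow at most exponentially as $h\to-\infty$, and are $O(e^{-ah})$ for some $a>1$ as $h\to\infty$.

As $\chi,\Delta\to0$, dominated convergence replaces $\nu/\varphi$ in the integrals below by $e^{h-v/T_g}dh$. Integration by parts gives
$$\int e^{h-v/T_g}(k-f)\,dh=T_g^{-1}\int e^{h-v/T_g}f^2dh>0 .$$
Thus Eq. (S1), viewed as a map for $(\varphi\chi,\varphi\Delta)$, tends to a constant map with positive components as $\varphi\to\infty$. Brouwer's theorem gives a solution with $\chi,\Delta=O(1/\varphi)$, and its replicon tends to one.

Put $\sigma^2=2\int k^2d\nu$, and note that $\Omega^2=\int(k-f)\,d\nu$. Both are of order $\varphi$, and $\sigma^2/\Omega^2\to2R$. With $\lambda=\Omega^2+\sigma w$, $\tilde g=\sigma g$ and the probability measure $d\tilde\nu=2k^2d\nu/\sigma^2$, Eq. (5) and its imaginary part give
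$$\frac1{\tilde g}+w=-\int\frac{\tilde g\,d\tilde\nu}{1+2k\tilde g/\sigma},\qquad\int\frac{|\tilde g|^2\,d\tilde\nu}{|1+2k\tilde g/\sigma|^2}\le1 .$$

The laws of $k$ under $\tilde\nu$ are tight. Restricting the inequality to a bounded range of $k$ shows that $\tilde g$ is uniformly bounded for large $\varphi$. By Cauchy–Schwarz, the same inequality controls the large-$k$ part of the first integral. Hence $1/\tilde g+\tilde g+w\to0$ uniformly up to the real axis.

For $|w|<2$ it follows that $\mathcal T\to1-w^2/4$ and that the density of states tends to a semicircle of full weight. The spectral weight outside this window therefore tends to zero. Also,
$$\Omega^2-K_\infty=\Omega^2-\frac1\chi=2\chi\int\frac{k^2\,d\nu}{1+2\chi k}$$
stays bounded. The argument for Eq. (4), applied to the frequencies outside the window, shows that their contribution vanishes.

Inside the window, $d\omega\simeq\sigma\,dw/2\Omega$. So $\int\mathcal T\,d\omega\to\frac43\sqrt{2R}$, which is Eq. (6).

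*(b) Lennard-Jones potential* – Here $v=e^{-4h}-2e^{-2h}$. In this subsection write $T=T_g$, $u=e^{-2h}$ and $t=u-1$, and average with weight $u^{1/2}e^{-t^2/T}du$ on $u>0$. Then $R=4T\langle(2u-1)^2\rangle/\langle t^2\rangle$.

Put $\eta=\frac12\langle1/u\rangle$. Integration by parts gives
$$\langle t\rangle=\frac{T\eta}2,\qquad\langle ut\rangle=\frac{3T}4,\qquad\langle ut^2\rangle=\frac T2\Big(1+\frac52\langle t\rangle\Big).$$
Together with $d\langle t\rangle/dT=\mathrm{Cov}(t,t^2)/T^2$, these yield
$$R=\frac{8(1+3T)}{3/2-\eta},\qquad-T\frac{d\eta}{dT}=\frac{\eta(1-\eta)}2+\frac{1/2-\eta}T .$$
Since $1/u\ge1-t$, the last term is at most $\eta/4$. Therefore
$$\frac{d\ln R}{d\ln T}\ge\frac{3T}{1+3T}-\frac\eta2 .$$

The pressure is a positive multiple of $\langle t/u\rangle=1-2\eta$. It also equals $\varphi T\int e^h(1-e^{-v/T})\,dh$, and the substitution $e^h=r^3$ turns this into a positive multiple of the usual 12–6 second virial coefficient. Positive pressure thus means that $\eta<1/2$ and that $T$ exceeds the Boyle temperature, about 3.4. The lower bound is then positive.

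*(c) Harmonic spheres* – With $\Lambda=\omega^2+p$, Eq. (5) reads $2\Lambda g^2+(\Lambda+2-\alpha)g+1=0$. In the band,
$$\mathcal T=1-\frac{(\Lambda+2-\alpha)^2}{8\Lambda}.$$
Set $\Lambda=\alpha+2-4c/x$ with $|c|\le1$. Then
$$\mathcal T=\frac{1-c^2}{1-2xc+x^2},\qquad\omega^2=\frac2{xy}\,(1-2yc+y^2),$$
which gives the integral in Eq. (7). It has two monotonicity properties.

**(M1)** *At fixed $\alpha$, $\kappa$ increases strictly with $q$.* Indeed $p$ increases with $y$, $\mathcal T$ is a fixed function of $\Lambda$, and $d\omega=d\Lambda/(2\sqrt{\Lambda-p})$.

**(M2)** *At fixed $q$, $\kappa$ is nondecreasing in $\alpha$.* Let $\mathbf e$ be a unit vector in $\mathbb R^5$. Equation (7) says that $\kappa/(\kappa_J\sqrt q)$ is the mean, over the sphere $|\mathbf X|=x$, of
$$\big(|\mathbf e-\mathbf X|^{-3}\big)^{2/3}\big(|\mathbf e-q\mathbf X|^{-3}\big)^{1/3}.$$
For $|\mathbf X|<1/q$ this is a weighted geometric mean of positive harmonic functions, so it is superharmonic. Its spherical mean is therefore nonincreasing in $x$, and the case $y=1$ follows by continuity. This proves (M2).

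The mean is at most one, the value at the origin, which gives the upper bound in Eq. (7). At $q=1$ the function is harmonic, so $\kappa=\kappa_J$. With (M1), this gives the lower bound and its equality case.

On the marginal line, both $\alpha$ and $q=1/x$ increase with $p=(\sqrt\alpha-\sqrt2)^2$. Applying (M2) and then (M1) shows that $\kappa/\kappa_J$ increases strictly.

## IV. Dependence on preparation at finite density

We prove Eq. (8) by showing that $E_{IS}$, $q$ and $\alpha$ all increase with $T_g$.

*(a) Reduction to moments* – The cavity overlap $s=-(h_0+\Delta+\sqrt{2\Delta}\,\mathcal N)$ has density
$$P(s)=\varphi e^{-s}G(s),\qquad G(s)=\int\frac{dr}{\sqrt{4\pi\Delta}}\,e^{-(s-\Delta-r)^2/4\Delta-r_+^2/2T_g},$$
where $r_+=\max(r,0)$. Contacts have $s>0$ and force $s/(1+2\chi)$. Define
$$m_j=\int_0^\infty s^jP\,ds,\qquad L=\frac{m_1}{m_0},\qquad b=\frac{m_2}{m_1},\qquad A=2+\frac1\chi .$$
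Equation (S1) becomes
$$A=m_0-m_1,\qquad B\equiv\ln(\Delta A^2/m_2)=0 .$$
We regard $A$ and $B$ as functions of $(T_g,\Delta)$ through the moments. At a solution,
$$\alpha=m_0,\qquad q=\frac{m_0}A=\frac1{1-L},\qquad y^2=\frac{2m_0}{A^2}=\frac{2}{A(1-L)}=\frac{2\Delta}{bL},$$
$$E_{IS}=\tfrac14\Delta(A-2)^2=\tfrac14\big(\sqrt{m_2}-2\sqrt\Delta\big)^2. \tag{S3}$$

Let $H=-G'/G>0$, $\mu_j=\int_0^\infty s^jHP\,ds$ and $\gamma=H(0)P(0)$. Since $P'=-(1+H)P$, we have
$$\mu_0=P(0)-m_0,\qquad\mu_j=jm_{j-1}-m_j\quad(j\ge1).$$
In particular $\mu_1=A$. Put $X=\Delta\mu_0/A$, $Y=\Delta\gamma/A$ and $Q=\mu_2/A$.

*(b) Inequalities* – $G$ is a convolution of log-concave functions, so $H$ is nondecreasing.

$H$ is also convex. The derivative $(\ln G)'''$ is a positive multiple of the third central moment of $r$ under the integrand $e^{-U(r)}$ of $G$, and $U''$ is nondecreasing. If $\bar r$ is the mean, $U(\bar r+t)-U(\bar r-t)$ is convex for $t\ge0$ and vanishes at zero. So $e^{-U(\bar r+t)}-e^{-U(\bar r-t)}$ changes sign at most once, from positive to negative. Its first moment on $t>0$ is zero, so its third moment is nonpositive. Hence $H''\ge0$.

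For a log-concave $P$, the sequence $P(0),\,m_0,\,m_1,\,m_2/2!,\,m_3/3!$ is log-concave [18]. Since $P$ is decreasing, also $m_0^2\le2P(0)m_1$. Thus
$$\frac{m_0}2\le LP(0)\le m_0,\qquad b\le2L,\qquad\frac{m_3}{m_2}\le\frac{3b}2,\qquad Q=\frac{L(2-b)}{1-L}\ge2L. \tag{S4}$$

Because $H$ is nondecreasing, Chebyshev's integral inequality gives $\mu_1\ge L\mu_0$. We also claim that
$$0\le\mu_0-L\gamma\le\mu_1/b,\qquad3\mu_0-2\gamma\le3\mu_1/b .$$
At fixed $P$ these expressions are linear in $H$. Split $H=H(0)+s\psi(s)$, where convexity makes $\psi\ge0$ nondecreasing.

- For the constant part, Eq. (S4) gives $0\le m_0-LP(0)\le m_0/2\le m_1/b$. Since $P(0)\ge m_0$, also $3m_0-2P(0)\le m_0\le2m_1/b$.
- The part $s\psi$ does not contribute to $\gamma$, and Chebyshev's inequality gives $\int s^2\psi P\ge b\int s\psi P$.

This proves the claim. In terms of $X$ and $Y$,
$$X\le\frac\Delta L,\qquad0\le X-LY\le\frac{Ly^2}2,\qquad6X-4Y\le3Ly^2. \tag{S5}$$

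*(c) Derivatives* – Let $S=2T_g\partial_{T_g}+2\Delta\partial_\Delta$. The heat equation and the scaling of $G$ give
$$\partial_\Delta P=-(HP)',\qquad SP=(s+\Delta)HP .$$
Hence $\partial_\Delta m_0=\gamma$, $\partial_\Delta m_j=j\mu_{j-1}$ for $j\ge1$, and $Sm_j=\mu_{j+1}+\Delta\mu_j$. At $B=0$, using Eqs. (S4) and (S5),
$$\Delta\partial_\Delta B=1-\frac2A-2(X-Y)\ \ge\ 1-y^2>0,$$
$$SB=1+\frac{m_3}{m_2}-2Q+2X-2\Delta-\frac QA\ \le\ (1-L)(1+Ly^2)<1,$$
$$S\ln q=Q-L+\Delta-LX\ \ge\ L,\qquad\Delta\partial_\Delta\ln q=X-LY .$$

The first line shows that every stable solution lies on a smooth branch $\Delta(T_g)$. Along it,
$$2T_g\frac d{dT_g}=S-C\,\Delta\partial_\Delta,\qquad C=\frac{SB}{\Delta\partial_\Delta B}.$$
By Eq. (S5), $dq/dT_g>0$ whenever $C<2/y^2$.

If $y^2\le2/3$, then $C<1/(1-y^2)\le2/y^2$, as required.

If $y^2>2/3$ and $\chi\le1/4$, then $A\ge6$ and $L=1-2/(Ay^2)>1/2$. Equations (S4) and (S5) give
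$$\begin{aligned}SB-2\Delta\partial_\Delta B&=-1+\frac4A+\Big(\frac{m_3}{m_2}-2\Delta\Big)-2Q+(6X-4Y)-\frac QA\\
&\le-1+2y^2(1-L)+(3L-2L^2y^2)-4L+3Ly^2-Ly^2(1-L)\\
&=y^2-1-L+\frac{2(1+L)}A\ <\ \frac{1-2L}3\ <\ 0 .\end{aligned}$$
So $C<2<2/y^2$. In both cases $dq/dT_g>0$.

*(d) Energy and contact number* – At a solution,
$$\partial_\Delta\big(\sqrt{m_2}-2\sqrt\Delta\big)=\frac A{\sqrt{m_2}}-\frac1{\sqrt\Delta}=0 .$$
Since $\partial_{T_g}P>0$ and $A>2$, Eq. (S3) gives $dE_{IS}/dT_g>0$.

If $d\Delta/dT_g\ge0$, then $\alpha=m_0$ increases, because both of its partial derivatives are positive. If $d\Delta/dT_g<0$, the growth of $\Delta(A-2)^2$ forces $A$ to increase, so $\alpha=qA$ increases again.

Thus $q$ and $\alpha$ both increase with $T_g$. Properties (M1) and (M2) give $d\kappa/dT_g>0$, which completes the proof of Eq. (8).
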